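\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\O{\mathcal O}
\def\B{\mathcal B}
\def\P{\mathbb P}
\def\E{\mathbb E}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\title{Antiampleness of the Frobenius cokernel\\ and negativity of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if the Frobenius cokernel $\B_X$ of a smooth projective variety is antiample, then $\bigwedge^rT_X\otimes\omega_X^{-6}$ is ample for every $r$, in every dimension and positive characteristic. We also extend Mallory's obstruction on curves from the determinant of the normal bundle to arbitrary quotients of it. It follows that a smooth complete intersection with antiample Frobenius cokernel has index at least a fixed multiple of $(\sum d_i^2)^{1/2}$, so only finitely many multidegrees occur for each index. In particular, no smooth $n$-dimensional hypersurface of degree $d>6n/7+2$ has antiample Frobenius cokernel. For hypersurfaces, our bound on the index is optimal up to a constant factor.
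\end{abstract}

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$. To a smooth projective variety $X$ with absolute Frobenius $F$ one attaches the vector bundle $\B_X:=\coker(\O_X\to F_*\O_X)$. Carvajal-Rojas and Patakfalvi \cite{CRP} asked when $\B_X^\vee$ is ample, and showed that this forces $X$ to be Fano.

Mallory \cite[Theorem~1.1]{Mal} proved that $\B_X^\vee$ fails to be ample whenever $(\det N_{Z/X})^{1-p}$ has a nonzero section for some smooth $Z\subsetneq X$ of positive dimension. With this he classified the threefolds with ample $\B_X^\vee$ and excluded the complete intersections of index $1$ and $2$. He expected all complete intersections other than projective spaces and quadrics to be excluded as well.

Cheng and \"Ozavc{\i} \cite{CO} have since shown that a variety with ample $\B_X^\vee$ has no nontrivial contractions, and that many generalized Grassmannians are examples. They also excluded complete intersections of index $3$ when $p=2$, and certain special hypersurfaces of degree $d>p$. They suggest that positivity of $\B_X^\vee$ should imply some positivity of $T_X$.

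Our main result confirms this suggestion with a universal constant.

\begin{thm}[Theorem~\ref{main}]\label{intromain}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $\B_X^\vee$ ample. Then $\bigwedge^rT_X\otimes\omega_X^{-6}$ is ample for $1\leq r\leq n$. Moreover, for every smooth curve $C\subset X$ and every quotient bundle $Q$ of $N_{C/X}$,
$$
\deg Q+6\deg N_{C/X}>0 .
$$
\end{thm}

For rational $C$ and $Q=0$, this is the obstruction by lines and conics on which the classification results of \cite{Mal} rest. The full statement in Section~\ref{obstruction} contains \cite[Theorem~1.1]{Mal} for all $Z$.

The first assertion can be tested with Chern classes, without finding any special subvariety. This lets us treat every smooth complete intersection in a range of indices that grows with the dimension.

\begin{thm}[Theorem~\ref{CIs}]\label{introCI}
Let $X\subset\P^{n+c}$ be a smooth Fano complete intersection of dimension $n\geq2$ and multidegree $d_1,\dots,d_c\geq2$, and let $a=n+c+1-\sum d_i$ be its index. If $\B_X^\vee$ is ample, then
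$$
\max_i d_i\leq 6a+2,\qquad n\leq 6(a-2)(7a-12),\qquad a\geq\epsilon\sqrt{d_1^2+\dots+d_c^2},
$$
where $\epsilon>0$ is an absolute constant.
\end{thm}

Thus in each index, Mallory's expectation holds outside a finite list of multidegrees that does not depend on $p$. For arbitrary smooth hypersurfaces of dimension $n$, the earlier results exclude the degrees $d\geq n$, and $d=n-1$ when $p=2$. We exclude all $d>6n/7+2$.

\begin{rem}\label{gap}
Some positive constant is needed in Theorem~\ref{intromain}. For $p>2d^2$, the Fermat hypersurface of degree $d$ has ample $\B_X^\vee$ exactly when $a>d$ (Proposition~\ref{Fermat}). So the expectation above cannot hold without exceptions, the linear order of the bound $d\leq6a+2$ is optimal, and $6$ cannot be replaced by a number less than $1$. We have not determined the best constant. In particular, we do not decide the question for general hypersurfaces with $a\geq3$ and $a\leq d\leq 6a+2$.
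\end{rem}

\begin{rem}
Both \cite{Mal} and \cite{CO} use the $I$-adic filtration of $I/I^{[p]}$, where $I$ is the ideal of a subvariety. The conormal bundle is a quotient of this sheaf, so a positive subbundle of it gives no immediate obstruction. Mallory uses the last step of the filtration, and \cite[Proposition~2.6]{CO} uses equations for which the filtration splits. We instead give the positive subbundle weight $2$, as in a weighted blowup, and average the degrees of all the resulting ideals.
\end{rem}

\section{Preliminaries}

Curves are projective and irreducible, and quotient bundles may be zero. We write $\mu$ for the slope of a vector bundle on a smooth curve. If $W^\vee$ is ample (respectively, nef) on such a curve, then every nonzero subsheaf of $W$ has negative (respectively, nonpositive) degree.

\subsection{The Frobenius cokernel}

We use three descriptions of $\B_X$. First, duality identifies $\B_X^\vee$ with the kernel of the surjective trace map $F_*\omega_X^{1-p}\to\O_X$. In local coordinates $x_1,\dots,x_n$, the trace kills every monomial with exponents less than $p$ other than $(x_1\cdots x_n)^{p-1}$ \cite[Section~2]{CRP}.

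Second, if $Z\subset X$ is a subvariety with ideal $I$, then \cite[Lemma~3.2]{Mal} gives an inclusion
\begin{equation}\label{restrict}
F_*(I/I^{[p]})\hookrightarrow\B_X|_Z .
\end{equation}

Third, $F^*F_*\O_X=\O_X\otimes_{\O_X^p}\O_X=\O_{X\times X}/I_\Delta^{[p]}$, where $\Delta$ is the diagonal. Multiplication splits the inclusion of $\O_X$, so $F^*\B_X\cong I_\Delta/I_\Delta^{[p]}$ (compare \cite{Sun}). If $g:C\to X$ is a morphism from a smooth curve and $I$ is the ideal of its graph in $C\times X$, base change gives
\begin{equation}\label{graph}
g^*F^*\B_X\cong \mathrm{pr}_{1*}(I/I^{[p]}).
\end{equation}

\subsection{Truncated symmetric powers}

For a vector bundle $W$, let $\bigoplus_jT^jW$ be the quotient of $\Sym W$ by the $p$-th powers of local sections of $W$. Locally it has a basis of monomials with all exponents less than $p$. Set
$$
\rho(x)=1+x+\dots+x^{p-1},\qquad \alpha(x)=x\rho'(x)/\rho(x).
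$$

\begin{lem}\label{series}
If $W$ is a vector bundle of rank $r$ on a smooth curve, then
$$
\sum_j\rk(T^jW)x^j=\rho(x)^r,\qquad \sum_j\deg(T^jW)x^j=\rho(x)^r\alpha(x)\deg W .
$$
\end{lem}

\begin{proof}
The first identity counts monomials. For the second we may assume $r>0$. The determinant of the representation $T^j$ of $GL_r$ is a power of $\det$, and scalar matrices show that the exponent is $j\rk(T^jW)/r$. Now apply $x\,d/dx$ to the first identity.
\end{proof}

The number $6$ comes from the following estimate.

\begin{lem}\label{six}
For $x=e^{2/p}$ we have $6\alpha(x^2)>7\alpha(x)$. Hence
$$
\gamma:=\frac{\alpha(x)}{\alpha(x^2)-\alpha(x)}
$$
satisfies $0<\gamma<6$.
\end{lem}

\begin{proof}
Let $L(u)=\coth u-1/u=\sum_{j\geq1}2u/(u^2+j^2\pi^2)$. The series shows that $L(u)\leq u/3$ and $L(2u)\leq2L(u)$ for $u>0$. From $\rho(e^{2u})=e^{(p-1)u}\sinh(pu)/\sinh u$ we get $2\alpha(e^{2u})=p-1+pL(pu)-L(u)$. Therefore
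$$
12\alpha(x^2)-14\alpha(x)=p\bigl(6L(2)-7L(1)-1\bigr)+\bigl(1+7L(1/p)-6L(2/p)\bigr).
$$
The first term is positive because $L(2)>0.537$ and $L(1)<0.314$. The second is at least $1-5L(1/p)\geq1-5/(3p)>0$.
\end{proof}

\section{A weighted obstruction to ampleness of $\B_X^\vee$}\label{obstruction}

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq2$ with $\B_X^\vee$ ample.
\begin{enumerate}
\item If $g:C\to X$ is a nonconstant morphism from a smooth curve and $Q$ is a quotient bundle of $g^*T_X$, then $\deg Q>6\deg g^*K_X$. The bundles $\bigwedge^rT_X\otimes\omega_X^{-6}$ are ample for $1\leq r\leq n$.
\item If $C\subset X$ is a smooth curve and $Q$ is a quotient bundle of $N_{C/X}$, then $\deg Q+6\deg N_{C/X}>0$.
\item If $Z$ is a normal projective variety with $0<\dim Z<n$ and $g:Z\to X$ is generically unramified, then $|(1-p)(K_Z-g^*K_X)|$ is empty.
\end{enumerate}
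If $\B_X^\vee$ is only nef, then (1) holds with a weak inequality and with ``nef'' in place of ``ample''.
\end{thm}

Part (3) is a mild extension of \cite[Theorem~1.1]{Mal}, which is the case of a smooth subvariety. The substance lies in (1) and (2), and both come from one construction.

Let $C$ be a smooth curve in a smooth variety $Y$ of dimension at least $2$, with ideal $I$. Fix a quotient bundle $Q$ of $N_{C/Y}$, and write the dual sequence as
$$
0\to Q^\vee\to I/I^2\to G\to0 .
$$
Let $I'\subset I$ be the preimage of $Q^\vee$, so that $I'/I^2=Q^\vee$ and $I/I'=G$. For $w\geq0$, define
$$
J_w:=\Bigl(I^{[p]}+\sum_{i+2j\geq w}I^iI'^j\Bigr)\Big/I^{[p]},\qquad \gr_w:=J_w/J_{w+1}.
$$
Then $J_1=I/I^{[p]}\neq0$, and $J_w=0$ for large $w$.

\begin{lem}\label{filt}
The sheaf $\gr_w$ is a vector bundle on $C$. It has a filtration with quotients $T^j(Q^\vee)\otimes T^{w-2j}G$ for $0\leq j\leq w/2$.
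\end{lem}

\begin{proof}
Since $IJ_w\subset J_{w+1}$, the sheaf $\gr_w$ is an $\O_C$-module. Locally choose generators $y_1,\dots,y_r,z_1,\dots,z_s$ of $I$ that lift bases of $Q^\vee$ and $G$. They are part of a system of \'etale coordinates, and $I'=(y)+(z)^2$. Give each $y_i$ weight $2$ and each $z_i$ weight $1$. Then $J_w$ is generated by the monomials of weight at least $w$. So $\gr_w$ is free on the monomials of weight $w$ with all exponents less than $p$.

Let $M_j\subset\gr_w$ be the image of $I^{w-2j}I'^j$, and let $M_{-1}=0$. Then $M_j$ is spanned by the basis monomials of degree at most $j$ in the $y_i$. Multiplication induces a map
$$
\Sym^j(I'/I^2)\otimes\Sym^{w-2j}(I/I')\to M_j/M_{j-1}.
$$
Indeed, replacing a factor in $I'$ by one in $I^2$ puts the product in $M_{j-1}$, and replacing a factor in $I$ by one in $I'$ puts it in $J_{w+1}$. The monomial bases show that this map induces an isomorphism $T^j(Q^\vee)\otimes T^{w-2j}G\cong M_j/M_{j-1}$.
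\end{proof}

Write $D_w:=\sum_{v\geq w}\deg\gr_v$. We do not compute these numbers individually. It is enough to compute one positive combination of them.

\begin{prop}\label{average}
Suppose that $D_w<0$ (respectively, $D_w\leq0$) for every $w\geq1$ with $J_w\neq0$. Then $\deg Q+\gamma\deg N_{C/Y}$ is positive (respectively, nonnegative).
\end{prop}

\begin{proof}
Take $x=e^{2/p}>1$, and let $R=\rho(x^2)^{\rk Q}\rho(x)^{\rk G}$. By Lemmas~\ref{series} and~\ref{filt},
\begin{align*}
\sum_{w\geq0}x^w\deg\gr_w
&=R\,\bigl(\alpha(x^2)\deg Q^\vee+\alpha(x)\deg G\bigr)\\
&=-R\,\bigl(\alpha(x^2)-\alpha(x)\bigr)\bigl(\deg Q+\gamma\deg N_{C/Y}\bigr),
\end{align*}
where we used $\deg G=\deg Q-\deg N_{C/Y}$. Since $\gr_0=\O_C$, summation by parts rewrites the left side as
$$
xD_1+\sum_{w\geq2}(x^w-x^{w-1})D_w .
$$
All coefficients here are positive, and $\alpha(x^2)>\alpha(x)$ by Lemma~\ref{six}. The claim follows.
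\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Apply the construction to the graph of $g$ in $Y=C\times X$, whose normal bundle is $g^*T_X$. By \eqref{graph}, for $w\geq1$ the sheaf $\mathrm{pr}_{1*}J_w$ is a subsheaf of $g^*F^*\B_X$, and its degree is $D_w$. The dual of $g^*F^*\B_X$ is ample because $F\circ g$ is finite. So Proposition~\ref{average} gives
\begin{equation}\label{gammabound}
\deg Q>\gamma\deg g^*K_X .
\end{equation}
Taking $Q=0$ shows $\deg g^*K_X<0$, so we may replace $\gamma$ by $6$. If $\B_X^\vee$ is nef, the same argument gives weak inequalities.

Now let $L$ be a line bundle quotient of $g^*\bigwedge^rT_X$. We claim that $\deg L\geq\gamma\deg g^*K_X$. Both sides scale in the same way when $g$ is composed with Frobenius. By \cite[Theorem~2.7]{Lan}, we may therefore assume that the Harder--Narasimhan factors $G_i$ of $g^*T_X$ are strongly semistable. Tensor products of exterior powers of such bundles are semistable \cite[Theorem~3.23]{RR}. Thus $g^*\bigwedge^rT_X$ is filtered by the semistable bundles $\bigotimes_i\bigwedge^{r_i}G_i$, with $0\leq r_i\leq\rk G_i$. Their slopes satisfy
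$$
\sum_ir_i\mu(G_i)\geq\sum_{\mu(G_i)<0}\deg G_i\geq\gamma\deg g^*K_X,
$$
by \eqref{gammabound}, since the middle term is the degree of a quotient bundle of $g^*T_X$. One of these semistable bundles maps nontrivially to $L$, which proves the claim.

Choose a rational number $\gamma'$ with $\gamma\leq\gamma'<6$. By the claim, the $\mathbb Q$-twist of $\bigwedge^rT_X$ by $-\gamma'K_X$ is nef. If $\B_X^\vee$ is nef, we have seen that $-K_X$ is nef. If $\B_X^\vee$ is ample, then $-K_X$ is ample \cite[Proposition~5.9]{CRP}. Twisting further by $-(6-\gamma')K_X$ completes the proof of (1) in both cases.

(2) If $C$ has positive genus, then $\deg N_{C/X}\geq-K_X\cdot C$, and the assertion follows from (1). If $C\cong\P^1$, apply the construction with $Y=X$. For $w\geq1$, \eqref{restrict} gives $H^0(J_w)\subset H^0(\B_X|_C)=0$. Hence
$$
0\geq\chi(J_w)=D_w+\sum_{v\geq w}\rk\gr_v ,
$$
so $D_w<0$ whenever $J_w\neq0$. Proposition~\ref{average} gives $\deg Q+\gamma\deg N_{C/X}>0$ for every $Q$. Again the case $Q=0$ lets us replace $\gamma$ by $6$.

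(3) Let $L=g^*\omega_X^{1-p}$. By duality for Frobenius on the normal variety $Z$, a member of the linear system gives a nonzero map $F_*L\to\O_Z$. Consider also the composite
$$
g^*\B_X^\vee\to g^*F_*\omega_X^{1-p}\to F_*L .
$$
At a general point $z\in Z$, choose coordinates $x_1,\dots,x_n$ at $g(z)$ such that $x_1,\dots,x_s$ pull back to coordinates on $Z$. Since $s<n$, the monomials in $x_1,\dots,x_s$ with exponents less than $p$ have trace zero. They map to a local basis of $F_*L$, so the composite is surjective at $z$.

We obtain a map $g^*\B_X^\vee\to\O_Z$ that is nonzero at $z$. No curve through $z$ is contracted by $g$. On the normalization of such a curve, we get a nonzero section of an antiample bundle, which is impossible.
\end{proof}

\section{Complete intersections}

\begin{thm}\label{CIs}
There is an absolute constant $\epsilon>0$ with the following property. Let $X\subset\P^{n+c}$ be a smooth complete intersection of dimension $n\geq2$, multidegree $d_1,\dots,d_c\geq2$, and index $a\geq1$.
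\begin{enumerate}
\item If $\B_X^\vee$ is nef, then $d_i\leq6a+2$ for all $i$.
\item If $\B_X^\vee$ is ample, then $a\geq3$ and $n\leq6(a-2)(7a-12)$.
\item If $\B_X^\vee$ is nef, then $a\geq\epsilon\sqrt{\sum d_i^2}$.
\end{enumerate}
\end{thm}

Part (3) implies the upper bounds in (1) and (2) up to constants, but our $\epsilon$ is very small. The three proofs are independent.

Let $H$ be the hyperplane class, and put $\delta_i=d_i-1$, so that $\sum\delta_i=n+1-a$. The Jacobian matrix of the equations and the Euler sequence give exact sequences
\begin{equation}\label{jac}
\begin{gathered}
0\to W\to\O_X^{\,n+c+1}\to\textstyle\bigoplus_i\O_X(\delta_i)\to0,\\
0\to\O_X\to W(1)\to T_X\to0 .
\end{gathered}
\end{equation}
For a partition $\lambda$, we write $s_\lambda$ for the Schur polynomial, evaluated on the Chern roots of a bundle or the eigenvalues of a matrix. We set $h_j=s_{(j)}$.

\subsection{The largest degree}

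For complex hypersurfaces, a related non-positivity result for twists of $T_X$ appears in \cite{HLS}. Here Segre classes suffice.

\begin{proof}[Proof of Theorem~\ref{CIs}(1)]
Let $t=6a$. By Theorem~\ref{main}, $T_X(t)$ is nef, so $h_j(T_X(t))\cdot H^{n-j}\geq0$ for $j\leq n$. By \eqref{jac}, this says that
$$
\frac{(1-tz)\prod_i\bigl(1-(t+d_i)z\bigr)}{\bigl(1-(t+1)z\bigr)^{n+c+1}}
$$
has nonnegative coefficients in degrees at most $n$. This remains true after multiplying by the series
$$
\frac1{1-tz}\prod_{i\geq2}\frac{1-(t+1)z}{1-(t+d_i)z},
$$
whose coefficients are nonnegative. The product is $(1-(t+d_1)z)(1-(t+1)z)^{-n-2}$. Its coefficient of $z^n$ gives
$$
(t+d_1)\binom{2n}{n-1}\leq(t+1)\binom{2n+1}{n},
\qquad\text{that is,}\qquad d_1\leq6a+2+\frac{6a+1}{n}.
$$
If $d_1\geq6a+3$, then $n\geq a-1+\delta_1\geq7a+1$, contradicting this inequality. The same argument applies to each $d_i$.
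\end{proof}

\subsection{The dimension}

Here we find a line with very unbalanced normal bundle. For a study of the loci of such lines on hypersurfaces, see \cite{Lar}.

\begin{lem}\label{lines}
Suppose $a\geq2$, and let $b\geq1$ be an integer with $b(b+a)<n$. Then $X$ contains a line $\ell$ such that $N_{\ell/X}$ has a quotient bundle of degree at most $-b$.
\end{lem}

\begin{proof}
Let $U$ be the dual tautological bundle on $\Gr(2,n+c+1)$, with Chern roots $u,v$. The lines in $X$ form the zero locus of a section of $\mathcal F=\bigoplus\Sym^{d_i}U$. The Jacobian matrix defines a map
$$
\phi:\O^{\,n+c+1}\to\mathcal G:=\bigoplus\Sym^{\delta_i}U,\qquad \rk\mathcal G=n+c+1-a .
$$
For $\ell\subset X$, \eqref{jac} gives $\coker\phi_\ell=H^1(W|_\ell)=H^1(N_{\ell/X}(-1))$. The dimension of this space is minus the total degree of the negative summands of $N_{\ell/X}$. So we need the zero locus to meet the locus where $\dim\coker\phi\geq b$.

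By the Thom--Porteous formula \cite[Theorem~14.4]{Ful}, the latter locus supports the class $\theta=s_\lambda(\mathcal G)$, where $\lambda$ has $b$ rows of length $b+a$. It therefore suffices to prove that $\theta\cdot c_{\rm top}(\mathcal F)\neq0$.

View $\theta$ as a symmetric polynomial in $u,v$. It is positive at $u=v=1$, since $b\leq\rk\mathcal G$ and all $\delta_i>0$. It is also a nonnegative combination of Schur polynomials. Indeed, this can be checked on a large complex Grassmannian, where Schur classes of globally generated bundles are effective \cite[Example~12.1.7]{Ful}. As $\theta$ has degree at most $n-1$, it restricts to a nonzero effective class on $\Gr(2,n+1)$.

Next,
$$
c_{\rm top}(\mathcal F)=\prod_i\Bigl(d_i^2\,uv\prod_{j=1}^{d_i-1}\bigl(ju+(d_i-j)v\bigr)\Bigr).
$$
Pair the factors using $(ju+j'v)(j'u+jv)=jj'(u+v)^2+(j-j')^2uv$. This shows that $c_{\rm top}(\mathcal F)$ is a polynomial in $u+v$ and $uv$ with nonnegative coefficients, in which $(uv)^c(u+v)^{n+1-a}$ occurs.

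Now $(uv)^c$ is the class of $\Gr(2,n+1)$, which has dimension $2n-2$. The class $u+v$ is ample, and $\deg\theta+n+1-a\leq2n-2$. Hence this term has nonzero product with $\theta$. Every term contributes a nonnegative combination of Schubert classes, so there is no cancellation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CIs}(2)]
We have $a\geq3$ by \cite[Theorem~5.1]{Mal}. A line $\ell\subset X$ has $\deg N_{\ell/X}=a-2$. If $n>6(a-2)(7a-12)$, then Lemma~\ref{lines} with $b=6(a-2)$ contradicts Theorem~\ref{main}(2).
\end{proof}

\subsection{The full multidegree}

For part (3) we use quotients of about half the rank. The resulting intersection numbers are conveniently written as matrix integrals.

Let $2m$ be the even number in $\{n+1,n+2\}$, and note that $c\leq2m$. Let $V$ be a random positive definite Hermitian $c\times c$ matrix with density proportional to $(\det V)^{2m}e^{-\tr V}$. For a partition $\lambda$ with conjugate $\lambda'$, put $(t)_\lambda=\prod_{(i,j)\in\lambda}(t+j-i)$. We use two standard moment formulas for this complex Wishart distribution, both cases of \cite[Lemma~XI.2.3]{FK}. For a fixed matrix $A$ and $\lambda$ with at most $m$ rows,
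\begin{equation}\label{wishart}
\E\,s_{\lambda'}(AV^{-1})=\frac{s_{\lambda'}(A)}{(2m)_\lambda},
\qquad
\E\,h_m(V)=\binom{c+m-1}{m}\prod_{j=0}^{m-1}(2m+c+j).
\end{equation}
For a positive definite matrix, $h_m$ is at least the $m$-th power of the operator norm. Also $\binom{c+m-1}{m}\leq8^m$. Taking $A=1$ and $\lambda'=(m)$ in the first formula, we obtain
\begin{equation}\label{norms}
\E\,\|V^{-1}\|^m\leq(8/m)^m,\qquad \E\,\|V\|^m\leq(40m)^m .
\end{equation}
From now on $A=\operatorname{diag}(\delta_1,\dots,\delta_c)$, and $\nu_1,\dots,\nu_c>0$ are the eigenvalues of $AV^{-1}$.

\begin{lem}\label{positive}
Let $\tau=m+6a-\frac12\tr A$, so that $0<\tau\leq7a$, and set
$$
P_V(z)=e^{\tau z}\prod_j\bigl(1-z^2\nu_j^2/4\bigr)^m .
$$
If $\B_X^\vee$ is nef, then $\E\,P_V(z)$ has nonnegative Taylor coefficients in degrees less than $m$.
\end{lem}

\begin{proof}
Let $W'$ be whichever of $W$ and $W\oplus\O_X$ has rank $2m$. Let $\pi:\mathbb G\to X$ be its Grassmann bundle of rank $m$ quotients, with universal quotient $\mathcal Q$. By \eqref{jac}, $W'(1)$ has a nef subbundle with quotient $T_X$. So by Theorem~\ref{main}(1), every quotient bundle of $g^*W'(1)$ on a curve has degree at least $-6a\deg g^*H$. Hence
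$$
D:=c_1(\mathcal Q)+(m+6a)\pi^*H
$$
is nef on $\mathbb G$.

We compute $\pi_*e^D$ using identities from \cite[Chapter~I]{Mac}. The hook-content formula gives
$$
e^{c_1(\mathcal Q)}=\sum_\eta \frac{s_\eta(1^m)}{(m)_\eta}\,s_\eta(\mathcal Q),
$$
summed over partitions with at most $m$ rows. By \cite{JLP}, $\pi_*s_\eta(\mathcal Q)=s_\lambda(W')$ if $\eta=\lambda+(m^m)$ for a partition $\lambda$, and it is zero otherwise. For such $\eta$ we have $s_\eta(1^m)=s_\lambda(1^m)$ and $(m)_\eta=(m)_{(m^m)}(2m)_\lambda$. Finally, $s_\lambda(W')=s_{\lambda'}(A)(-H)^{|\lambda|}$ by \eqref{jac}.

Thus $\pi_*e^D$ is a positive multiple of $e^{(m+6a)H}\Phi(H)$, where
$$
\Phi(z)=\sum_\lambda\frac{s_\lambda(1^m)s_{\lambda'}(A)}{(2m)_\lambda}(-z)^{|\lambda|}
=\E\det(1-zAV^{-1})^m .
$$
The last equality combines \eqref{wishart} with the dual Cauchy identity. Since $D^{m^2+j}\cdot\pi^*H^{n-j}\geq0$, the series $e^{(m+6a)z}\Phi(z)$ has nonnegative coefficients in degrees $j\leq n$.

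Up to the normalizing constant of the density,
$$
\Phi(z)=\int_{V>0}(\det V)^m\det(V-zA)^m\,e^{-\tr V}\,dV .
$$
For small $z>0$, shrink the domain to $V>zA/2$. On the discarded part, the least eigenvalue of $V$ is at most $z\|A\|/2$, so the integral changes by $O(z^m)$. Now substitute $V+zA/2$ for $V$. This yields
$$
\Phi(z)=e^{-z\tr A/2}\,\E\prod_j\bigl(1-z^2\nu_j^2/4\bigr)^m+O(z^m).
$$
As $m\leq n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CIs}(3)]
Put
$$
S=\sum\delta_i^2,\qquad y=\frac{m}{50\sqrt S},\qquad \sigma=\frac m4\sum\nu_j^2,\qquad \kappa=12000^{-2}.
$$
Let $\widetilde P_V$ be the sum of the terms of $P_V$ of degree at most $m/2$. Its constant term is $1$, so Lemma~\ref{positive} gives $\E\,\widetilde P_V(y)\geq1$. We now bound this expectation from above.

The coefficients of $P_V$ are bounded in absolute value by those of $\exp(\tau z+\sigma z^2)$. Computing $\sum\nu_j^2=\tr(AV^{-1}AV^{-1})$ in an orthonormal eigenbasis of $V$ gives
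\begin{equation}\label{sigma}
10^{-4}m\,\bigl(m/\|V\|\bigr)^2\leq\sigma y^2\leq10^{-4}m\,\bigl(m\|V^{-1}\|\bigr)^2 .
\end{equation}

Consider the event that $\|V\|\leq120m$ and $\|V^{-1}\|\leq24/m$. On it, $\kappa m\leq\sigma y^2\leq0.06m$. In particular each $y^2\nu_j^2/4$ is less than $1$, so
$$
P_V(y)\leq\exp(\tau y-\sigma y^2)\leq\exp(3\tau y-\kappa m).
$$
Evaluating the majorant at $ey$ bounds the omitted terms:
$$
|P_V(y)-\widetilde P_V(y)|\leq e^{-m/2}\exp(e\tau y+e^2\sigma y^2)\leq\exp(3\tau y-\kappa m).
$$

The complementary event has probability at most $2\cdot3^{-m}$, by \eqref{norms} and Markov's inequality. For every $V$ we have
$$
|\widetilde P_V(y)|\leq e^{\tau y}\sum_{j\leq m/4}\frac{(\sigma y^2)^j}{j!}.
$$
For $4j\leq m$, \eqref{norms}, \eqref{sigma} and H\"older's inequality give $\E(\sigma y^2)^{2j}\leq(0.0064m)^{2j}$. By Cauchy--Schwarz, the complementary event therefore contributes at most
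$$
\sqrt2\cdot3^{-m/2}\exp(\tau y+0.0064m)\leq2\exp(3\tau y-\kappa m).
$$

Altogether, $1\leq4\exp(3\tau y-\kappa m)$. If $\kappa m\geq2\log4$, then $3\tau y\geq\kappa m/2$, and $\tau\leq7a$ gives $\sqrt S\leq a/\kappa$. Otherwise $\sqrt S\leq\sum\delta_i\leq2m<6/\kappa$. Since $\sum d_i^2\leq4S$, we may take $\epsilon=\kappa/12$.
\end{proof}

\section{Fermat hypersurfaces}

We finish with the examples that measure how far the bounds could be improved. The calculation follows the approach of Han and Monsky \cite{HM} to diagonal hypersurfaces through tensor products of Jordan blocks.

\begin{prop}\label{Fermat}
Let $X\subset\P^{n+1}$ be defined by $f=\sum x_i^d$, with $n,d\geq2$ and $p>2d^2$, and let $a=n+2-d$. Then $\B_X^\vee$ is ample if and only if $a>d$.
\end{prop}

\begin{proof}
The hypersurface contains a linear space of dimension $r=\lfloor n/2\rfloor$, whose normal bundle has determinant $\O(a-r-1)$. If $a\leq d$, then $a\leq r+1$, and $\B_X^\vee$ is not ample by \cite[Theorem~1.1]{Mal}. Assume now that $a>d$, that is, $n+2\geq2d+1$.

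Let $\Lambda=\bigotimes_ik[x_i]/(x_i^p)$. Under multiplication by $x_i^d$, the $i$-th factor is a sum of graded Jordan blocks of length at most $p$. In each block, the average of the lowest and highest degrees is at least $(p-d)/2$. Identify a block of length $l$ with the $SL_2$-module $\Sym^{l-1}k^2$, with $x_i^d$ acting as the raising operator. The degree of a weight vector is then this average plus $d/2$ times its weight. On $\Lambda$, the raising operator is multiplication by $f$.

These symmetric powers are tilting modules, hence so are their tensor products. An indecomposable tilting module for $SL_2$ is either $\Sym^lk^2$ with $l\leq p-2$, or is projective over the first Frobenius kernel \cite[Chapter~II.E]{Jan}. In the first case the kernel of $f$ is the line of weight $l\geq0$. In the second case the module is free over $k[f]/(f^p)$. Therefore every homogeneous element of $\Lambda$ killed by $f$ and of degree less than $(n+2)(p-d)/2$ lies in $f^{p-1}\Lambda$.

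Our hypotheses give $(n+2)(p-d)/2>d(p-1)$. So the kernel of $f$ vanishes in degrees below $d(p-1)$, and has dimension at most $1$ in that degree. The ring $\Lambda$ is Gorenstein with socle degree $(a+d)(p-1)$. By duality, $\Lambda/f\Lambda$ vanishes in degrees above $a(p-1)$, and has dimension at most $1$ in that degree.

Let $R$ be the homogeneous coordinate ring of $X$. Then $F_*\omega_X^{1-p}$ is the sheaf associated to $\bigoplus_jR_{a(p-1)+jp}$, with $R$ acting through $p$-th powers. The minimal generators of this module in degree $j$ are counted by $(\Lambda/f\Lambda)_{a(p-1)+jp}$. So there is a surjection
$$
\O_X\oplus\mathcal A\to F_*\omega_X^{1-p},
$$
where $\mathcal A$ is a direct sum of ample line bundles. The trace vanishes on the image of $\mathcal A$. The quotient by this image is generated by one section and surjects onto $\O_X$, so it maps isomorphically to $\O_X$. Thus $\B_X^\vee$ is the image of $\mathcal A$, and it is ample.
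\end{proof}

\begin{rem}
Take $n=2d-1$ and $\zeta^d=-1$, and let $\ell$ be the line $(s:\zeta s:t:\zeta t:0:\dots:0)$ on the Fermat hypersurface. By \eqref{jac}, $N_{\ell/X}\cong\O(1)^{n-2}\oplus\O(2-d)$. So a quotient of degree $2-d$ occurs, while $\deg N_{\ell/X}=d-1$ and $-K_X\cdot\ell=a=d+1$. Letting $d$ grow shows that $6$ cannot be replaced by a constant less than $1$ in Theorem~\ref{main}(1), Theorem~\ref{main}(2), or Theorem~\ref{CIs}(1), as claimed in Remark~\ref{gap}.
\end{rem}

\end{document}
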